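\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\cA{{\mathcal A}} \def\cB{{\mathcal B}} \def\cD{{\mathcal D}}
\def\cH{{\mathcal H}} \def\cJ{{\mathcal J}} \def\cK{{\mathcal K}}
\def\cL{{\mathcal L}} \def\cM{{\mathcal M}} \def\cN{{\mathcal N}}
\def\cR{{\mathcal R}} \def\cS{{\mathcal S}}
\def\dC{{\mathbb C}} \def\dN{{\mathbb N}} \def\dR{{\mathbb R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The Van Daele--Schm\"udgen theorem for $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cR$ be a non-closed operator range in a separable Hilbert space, for instance the domain of an unbounded closed operator. The Van Daele--Schm\"udgen theorem gives a projection $P$ such that $P$ and $I-P$ are injective on $\cR$. Arlinski\u{\i} and Zagrebnov obtained a continuum of such projections, and increasing sequences of them. We determine \textit{all} $C^*$-algebras that can replace $\dC P+\dC(I-P)$: a $C^*$-algebra is unitarily equivalent to one whose non-zero elements are all injective on $\cR$ if and only if it has a separating vector and contains no non-zero compact operator. The algebra need not be separable or weakly closed. Countably many von Neumann algebras can be treated simultaneously. As an application, every unbounded closed densely defined operator $T$ has a lattice of closed restrictions $T_L$, indexed by all subspaces of $\ell^2$, which are densely defined for $L\ne\{0\}$ and satisfy $\dom(T_M^*T_L)=\{0\}$ for $L\subsetneq M$.
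\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

All Hilbert spaces below are complex and separable, and $\cH$ is infinite-dimensional. \textit{Subspaces} are closed, \textit{projections} are orthogonal, and \textit{ideals} of $C^*$-algebras are closed and two-sided. The closed ball of radius $r$ in a subspace $V$ is written $V[r]$. The standard basis of $\ell^2$ is $(e_k)_{k\ge1}$, and $x_k$ are the coordinates of $x\in\ell^2$.

An \textit{operator range} is the range of a bounded operator between Hilbert spaces. We call it \textit{large} if it is dense and contains an infinite-dimensional subspace. A vector $\Omega$ is \textit{separating} for an algebra $\cA$ of operators if $a\Omega\ne0$ for all non-zero $a\in\cA$. A \textit{separating range} for $\cA$ is a dense operator range all of whose non-zero vectors are separating.

We begin with two classical theorems on domains of unbounded operators, stated in terms of ranges.

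\begin{theorem}[von Neumann {\cite{vN}, \cite[Theorem 3.6]{FW}}]\label{vN}
For every non-closed operator range $\cR\subset\cH$ there is a unitary $U$ with $U\cR\cap\cR=\{0\}$.
\end{theorem}

\begin{theorem}[Schm\"udgen {\cite[Theorem 5.1]{Sch}}, cf.\ Van Daele \cite{VD1,VD2}]
For every dense non-closed operator range $\cR\subset\cH$ there is a projection $P$ with
\begin{equation}\label{triv}
P\cH\cap\cR=(I-P)\cH\cap\cR=\{0\}.
\end{equation}
\end{theorem}

Arlinski\u{\i} and Zagrebnov derived the second theorem from the first and strengthened it.

\begin{theorem}[{\cite[Theorems 3.7 and 3.9]{AZ}}]\label{AZ}
For every dense non-closed operator range there is a continuum of projections satisfying \eqref{triv}. Some sequence of them increases to $I$.
\end{theorem}

They used this to split an unbounded closed symmetric operator $T$ into closed densely defined restrictions $T_k$ with $\dom(T^*T_k)=\{0\}$. Related domain phenomena were later studied in \cite{AT,Ar,HS}. Ter Elst and Sauter \cite{ES} found the correct form of Theorem \ref{vN} in non-separable spaces. Following Israel, they also showed that its conclusion holds for generic $U$ when $\cR$ is the range of a compact operator.

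Condition \eqref{triv} says that $\cR$ is a separating range for the two-dimensional algebra $\dC P+\dC(I-P)$. We ask which algebras can take its place. For particular algebras, linear manifolds of separating vectors come from analyticity. Examples are analytic functions in $L^2$ of the circle, for the algebra of multiplications, and vectors of bounded energy in the Reeh--Schlieder theorem \cite{Ha}. For a general von Neumann algebra, Dixmier and Mar\'echal \cite{DM} proved that the separating vectors form a dense $G_\delta$ set if there are any. This does not by itself give a linear manifold.

Call a $C^*$-algebra of operators \textit{admissible} if it has a separating vector and contains no non-zero compact operator (equivalently, no non-zero operator of finite rank). Our main result, Theorem \ref{main}, is the following.

\begin{quote}
\textit{Let $\cR$ be a non-closed operator range and $\cA$ any $C^*$-algebra on $\cH$. There is a unitary $U$ such that every non-zero element of $U^*\cA U$ is injective on $\cR$ if and only if $\cA$ is admissible. In that case such unitaries are strongly dense in the unitary group.}
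\end{quote}

For example, \eqref{triv} can hold at once for all projections $P\ne0,I$ of a continuous spectral measure, or of any given factor with separable predual. The proof has three parts.
\begin{enumerate}
\item Von Neumann algebras are treated by a diagonal construction. For finite algebras it uses concentration of measure, as in Milman's proof of Dvoretzky's theorem \cite{MS}, and a regularised Fuglede--Kadison determinant. The subharmonicity of such determinants goes back to Brown \cite{Br}.
\item For general $C^*$-algebras we construct linear families of non-zero-divisors. They yield a separating range, though not necessarily a large one.
\item We enlarge that range, using either part (1) or a separating vector whose cyclic subspace has infinite codimension.
\end{enumerate}

Section \ref{prel} contains the tools. Part (1) occupies Sections \ref{thin} and \ref{wstar}, and parts (2) and (3) occupy Sections \ref{regular} and \ref{cstar}. Section \ref{appl} gives applications to projections, to cyclic vectors and to unbounded operators.

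\section{Preliminaries}\label{prel}

\subsection{Operator ranges}
We use three facts from \cite{FW}. Every operator range is the range of a non-negative contraction. The range of $B$ contains an infinite-dimensional subspace exactly when $B$ is not compact. Finally, $\ran A\subset\ran B$ if $\|A^*y\|\le c\|B^*y\|$ for all $y$ (Douglas' theorem). The first lemma adapts Dixmier's method of proving Theorem \ref{vN}, see \cite{FW,ES}.

\begin{lemma}\label{univ}
If $\cR$ is a non-closed and $\cS$ a large operator range in $\cH$, then the unitaries $U$ with $U\cR\subset\cS$ are strongly dense in the unitary group.
\end{lemma}

\begin{proof}
Write $\cR=\ran A$ and $\cS=\ran B$ with non-negative contractions $A,B$. Choose $\delta>0$ such that the spectral subspace $\cH_0$ of $B$ for $(\delta,1]$ is infinite-dimensional. For $k\ge1$ let $\cH_k$ correspond to $(2^{-k}\delta,2^{1-k}\delta]$. Then $\cH=\bigoplus_{k\ge0}\cH_k$.

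The spectral subspace of $A$ for $[0,4^{-k}]$ is infinite-dimensional, because $\cR$ is not closed. Choosing orthonormal vectors one at a time, we find inside these spaces mutually orthogonal subspaces $\cK_k$, $k\ge1$, with $\dim\cK_k=\dim\cH_k$ and with infinite-dimensional complement $\cK_0=(\bigoplus_{k\ge1}\cK_k)^\perp$. Let $U_0$ be a unitary mapping each $\cK_k$ onto $\cH_k$. For $y=\sum y_k$ with $y_k\in\cH_k$,
\[
\|AU_0^*y\|\le\sum_{k\ge0}4^{-k}\|y_k\|\le2\delta^{-1}\|By\|.
\]
Hence $U_0\cR\subset\cS$. The same holds for $YU_0$ whenever the unitary $Y$ is the identity on the complement of a finite-dimensional subspace of $\cS$. These $Y$ are strongly dense, since $\cS$ is dense.
\end{proof}

\begin{lemma}\label{glue}
Let $\cR_i$ be a dense operator range in $\cH_i$, $i=1,2$. There is a dense operator range $\cR\subset\cR_1\oplus\cR_2$ whose projection to $\cH_i$ is injective whenever $\dim\cH_i=\infty$. If $\cR_1$ or $\cR_2$ is large, then $\cR$ can be chosen large.
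\end{lemma}

\begin{proof}
If $\cR_i=\cH_i$ is infinite-dimensional, replace it by a non-closed large range. Write $\cR_i=\ran B_i$ with $B_i:\ell^2\to\cH_i$, taking $B_i$ injective if $\dim\cH_i=\infty$. Each $\ran B_i^*$ lies in a non-closed operator range. By Theorem \ref{vN}, $\ell^2$ contains two large ranges with trivial intersection. So by Lemma \ref{univ}, after multiplying the $B_i$ on the right by unitaries, we have $\ran B_1^*\cap\ran B_2^*=\{0\}$. Then $Bx=(B_1x,B_2x)$ has injective adjoint, and $\cR=\ran B$ has the required properties.
\end{proof}

\subsection{Von Neumann algebras}
For a von Neumann algebra $\cM$ and a vector $\xi$, let $s(\xi)\in\cM$ and $s'(\xi)\in\cM'$ be the projections onto $\overline{\cM'\xi}$ and $\overline{\cM\xi}$. A \textit{summand} of $\cM$ is an algebra $\cM z$ on $z\cH$, where $z$ is a central projection. \textit{Diffuse} means without minimal projections. The following facts are standard on separable spaces, see \cite[Chapters 6--9]{KR}.
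\begin{enumerate}
\item[(V1)] A vector $\xi$ is separating iff $s(\xi)=I$. One has $s(\xi)\precsim s(\zeta)$ iff $s'(\xi)\precsim s'(\zeta)$, and $s(\xi)$ is finite iff $s'(\xi)$ is finite.
\item[(V2)] A properly infinite projection with central support $I$ is equivalent to $I$. If $\cM'$ is properly infinite, it contains a sequence of isometries with orthogonal ranges, and consequently $\cM$ is admissible.
\item[(V3)] $\cM$ is the direct sum of a countable product of matrix algebras, a diffuse finite algebra and a properly infinite algebra.
\item[(V4)] A diffuse finite algebra $\cN$ has a faithful normal tracial state $\tau$, and contains a copy of $L^\infty[0,1]$ on which $\tau$ is the integral. If $\cN$ acts on $\cK$ with a separating vector, one may identify $\cK$ with a submodule of $\bigoplus_1^\infty L^2(\cN,\tau)$ containing the first summand. Here $\cN$ acts by left multiplication.
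\end{enumerate}

\subsection{The Kaplansky and Lusin theorems}
Let $\cM$ be the weak closure of a $C^*$-algebra $\cA$ on $\cH$. By Kaplansky's theorem, each (self-adjoint) contraction in $\cM$ is a $*$-strong limit of a sequence of (self-adjoint) contractions in $\cA$. We also need the non-commutative Lusin theorem.

\begin{theorem}[{\cite{Sa}, \cite[Theorem 2.7.3]{Pe}}]\label{lusin}
Given $x\in\cM$, a projection $p_0\in\cM$, $\xi\in\cH$ and $\eps>0$, there are a projection $p\le p_0$ in $\cM$ and $c\in\cA$ such that
\[
cp=xp,\qquad\|c\|\le\|xp_0\|+\eps,\qquad\|(p_0-p)\xi\|\le\eps.
\]
\end{theorem}

\subsection{Concentration of measure}
Let $\sigma$ be the invariant probability measure on the unit sphere of $\dC^d$, and fix $L,\theta>0$. By L\'evy's theorem \cite{MS}, the measure of the set where an $L$-Lipschitz function deviates from its mean by more than $\theta$ tends to $0$ as $d\to\infty$, uniformly in the function.

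\begin{lemma}\label{conc}
Let $\Psi:\cH\to\dR$ be Lipschitz and subharmonic on every complex affine line, with $\Psi(e^{i\varphi}y)=\Psi(y)$ for real $\varphi$. Let $C\subset\cH$ be compact, $W$ an infinite-dimensional subspace, and $\theta>0$. There is a unit vector $u\in W$ such that, for $y\in C$ and $|\lambda|\le1$,
\[
\Psi(y+\lambda u)\ge\max\Big\{\Psi(y),\inf_{v\in W,\,\|v\|=1}\Psi(\lambda v)\Big\}-\theta.
\]
\end{lemma}

\begin{proof}
Let $m(y,\lambda)=\int\Psi(y+\lambda v)\,d\sigma(v)$, integrating over the sphere of a $d$-dimensional subspace of $W$. The integrand may be replaced by the average over $\varphi$ of
$\Psi(y+e^{i\varphi}\lambda v)=\Psi(e^{-i\varphi}y+\lambda v)$.
By subharmonicity this average is at least $\Psi(y)$ and at least $\Psi(\lambda v)$.

Both $m(y,\lambda)$ and $\Psi(y+\lambda v)$ are Lipschitz in $(y,\lambda)$, uniformly in $d$ and $v$. Apply L\'evy's theorem at each point of a sufficiently fine finite net of pairs $(y,\lambda)$. For large $d$ this gives $u$ with $|\Psi(y+\lambda u)-m(y,\lambda)|\le\theta$ for all pairs.
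\end{proof}

\section{Main results}

\subsection{Operator ranges avoiding thin cones}\label{thin}
A \textit{cone} is a set $Z\subset\cH$ with $\dC Z\subset Z$. We call it \textit{thin} if, for every finite-dimensional subspace $F$, infinite-dimensional subspace $W$ and $\eps>0$, there are $w\in\cH[\eps]$ and an infinite-dimensional subspace $V\subset W$ with
\[
\dist(w+F[1]+V[1],Z)>0.
\]
By scaling, the same then holds with any radius in place of $1$.

\begin{proposition}\label{avoid}
For every sequence of thin cones $Z_i$ there is a large operator range $\cS$ with $\cS\cap Z_i\subset\{0\}$ for all $i$.
\end{proposition}

\begin{proof}
Make a list containing all triples $(i,k,r)\in\dN^3$, and containing infinitely often each vector $\xi$ of a countable dense subset of the unit sphere. Put $W_0=\cH$ and $\eps_1=1/2$. At step $m$ we choose $k_m\in\dN$, $w_m\in\cH[\eps_m]$, an infinite-dimensional subspace $V_m\subset W_{m-1}$, a number $\delta_m>0$ and a unit vector $u_m\in V_m$. Let $F_m$ be the span of the $u_l,w_l$ with $l<m$.

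If the $m$th entry of the list is $(i,k,r)$, take $k_m=k$ and use thinness to arrange
\begin{equation}\label{gap}
\dist(w_m+F_m[2r]+V_m[2r],Z_i)>r\delta_m.
\end{equation}
If it is $\xi$, take $k_m$ odd and different from $k_1,\dots,k_{m-1}$, and put $w_m=\eps_m\xi$, $V_m=W_{m-1}$, $\delta_m=\eps_m/m$. In both cases choose $u_m$ arbitrarily and set
\[
W_m=V_m\ominus\dC u_m,\qquad\eps_{m+1}=\tfrac12\min\{\eps_m,\delta_m\}.
\]
Then the $u_m$ are orthonormal, $\sum_l\|w_l\|\le1$, and $\sum_{l>m}\|w_l\|\le\delta_m$. Define
\[
Bx=\sum_m x_{2m}u_m+\sum_m x_{k_m}w_m,\qquad x\in\ell^2.
\]
The second sum defines a compact operator, so $B$ is not compact. If the $m$th entry is $\xi$, then $\|\eps_m^{-1}Be_{k_m}-\xi\|\le1/m$. Thus $\cS=\ran B$ is large.

Let $x\ne0$. After scaling, $x_k=1$ and $\|x\|\le r$ for some $k,r$. If $(i,k,r)$ is the $m$th entry, then $Bx$ lies within $r\delta_m$ of $w_m+F_m[2r]+V_m[r]$. By \eqref{gap}, $Bx\notin Z_i$.
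\end{proof}

\subsection{Separating ranges for von Neumann algebras}\label{wstar}

\begin{proposition}\label{finite}
Let $\cN$ be a diffuse finite von Neumann algebra acting with a separating vector on a subspace $\cK\subset\cH$, and as zero on $\cK^\perp$. Use the identifications of {\rm(V4)}, and for $0<\eta\le1$ put
\[
Z_\eta=\{y\in\cH:\ py=0\text{ for some projection }p\in\cN,\ \tau(p)\ge\eta\}.
\]
Then $Z_\eta$ is a closed thin cone. More precisely, given a compact set $C\subset\cH$, an infinite-dimensional subspace $W$ and $0<\eps\le1$, there are $w\in L^2[0,1]\subset L^2(\cN,\tau)$ of norm $\eps$ and an infinite-dimensional subspace $V\subset W$ with $\dist(w+C+V[1],Z_\eta)>0$.
\end{proposition}

\begin{proof}
Suppose $y_n\to y$, $p_ny_n=0$ and $\tau(p_n)\ge\eta$. A weak cluster point $h$ of $(p_n)$ satisfies $0\le h\le I$, $\tau(h)\ge\eta$ and $hy=0$. Its support projection shows that $y\in Z_\eta$. So $Z_\eta$ is closed.

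For a finite row $y=(y_1,\dots,y_n)$ with entries in $\cN$, put
\[
G=I+yy^*,\qquad\Phi(y)=\tau(\log G).
\]
The derivative of $\Phi$ in the direction of a row $u$ is $2\,\mathrm{Re}\,\tau(G^{-1}uy^*)$. Since $\|G^{-1}y\|^2=\tau(yy^*G^{-2})\le1/4$ in the Hilbert space norm, $\Phi$ is $1$-Lipschitz for that norm. Differentiating again gives
\[
\partial_\lambda\partial_{\bar\lambda}\Phi(y+\lambda u)\big|_{\lambda=0}
=\tau\big(G^{-1}u(I-y^*G^{-1}y)u^*\big)\ge0,
\]
because $I-y^*G^{-1}y=(I+y^*y)^{-1}$. Extend $\Phi$ by continuity to $\bigoplus_1^\infty L^2(\cN,\tau)$, restrict it to $\cK$, and compose it with the projection of $\cH$ onto $\cK$. The resulting function, still denoted by $\Phi$, satisfies the hypotheses of Lemma \ref{conc}, and $\Phi(y)\le\|y\|$.

We need two estimates for $t\ge1$. If $y$ is a finite row and $py=0$, then $\log(I+t^2yy^*)\le(I-p)\log t^2+\log(I+yy^*)$. Approximating by rows annihilated by $p$, we get
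\begin{equation}\label{upper}
\Phi(ty)\le(1-\eta)\log t^2+\|y\|,\qquad y\in Z_\eta.
\end{equation}
Next let $E\subset L^2[0,1]$ be the closed span of a sequence of independent standard complex Gaussian variables. Every unit vector $v\in E$ is again standard Gaussian. Therefore
\begin{equation}\label{lower}
\Phi(t\eps v)=\int_0^\infty\log(1+t^2\eps^2r)\,e^{-r}dr\ge\log(t^2\eps^2)-1.
\end{equation}

Put $R=3+\max_{y\in C}\|y\|$. Fix $t\ge1$ so large that $\Lambda=\log(t^2\eps^2)$ satisfies $\Lambda-4\ge(1-\eta)\log t^2+R$, and let $\Psi(y)=\Phi(ty)$. By \eqref{upper}, $\Psi\le\Lambda-4$ on $Z_\eta\cap\cH[R]$. By \eqref{lower} and Lemma \ref{conc} for the subspace $E$, there is $w\in E$ of norm $\eps$ with $\Psi\ge\Lambda-2$ on $w+C$.

Now choose orthonormal $u_1,u_2,\ldots\in W$ successively by Lemma \ref{conc}. At step $j$ use $\theta=2^{-j}$, the complement in $W$ of the previous vectors, and the compact set
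\[
w+C+\Big\{\sum_{i<j}\lambda_iu_i:\ |\lambda_i|\le1\Big\}.
\]
If $V$ is the closed span of the $u_j$, then $\Psi\ge\Lambda-3$ on $w+C+V[1]$. This set lies in $\cH[R-1]$ and $\Psi$ is $t$-Lipschitz. Hence its distance from $Z_\eta$ is at least $1/t$.
\end{proof}

\begin{theorem}\label{wmain}
Any countable family of admissible von Neumann algebras on $\cH$ has a common large separating range.
\end{theorem}

\begin{proof}
By Proposition \ref{avoid}, it suffices to cover the non-separating vectors of one admissible algebra $\cM$ by countably many thin cones. Let $z$ be the central projection with $\cM'z$ finite and $\cM'(I-z)$ properly infinite. A non-separating vector is annihilated by a non-zero projection in $\cM z$ or in $\cM(I-z)$.

By (V1), $\cM z$ is finite. It is also diffuse: for a minimal projection $p\le z$, the finite algebra $\cM'p$ would consist of all operators on $p\cH$, so $p$ would have finite rank. Thus vectors of the first kind lie in the cones $Z_{1/n}$ of Proposition \ref{finite}.

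If $z\ne I$, let $\Omega\in(I-z)\cH$ be a unit vector separating for $\cM(I-z)$. Vectors of the second kind lie in the cones
\[
Z'_\eta=\{y:\dist(\Omega,\cM'y)\ge\eta\},\qquad\eta=1,\tfrac12,\tfrac13,\dots.
\]
To see that these are thin, fix $F,W,\eps$ and put $\theta=\eps\eta/4$. Take $v_j\in\cM'$ with $v_j^*v_j=I-z$ and mutually orthogonal ranges, so that $\sum_j\|v_j^*y\|^2\le\|y\|^2$. Let $V_j$ be the spectral subspace for $[0,\theta^2]$ of the compression of $v_jv_j^*$ to $W$. If $n$ of the $V_j$ are finite-dimensional, a unit vector of $W$ orthogonal to them gives $n\theta^2\le1$. Hence for large $j$ we have both $\dim V_j=\infty$ and $\|v_j^*|_F\|\le\theta$. Put $w=\eps v_j\Omega$. Every $y$ within $\theta$ of $w+F[1]+V_j[1]$ satisfies
\[
\|\eps^{-1}v_j^*y-\Omega\|\le3\theta/\eps<\eta,
\]
and so lies outside $Z'_\eta$.
\end{proof}

\subsection{Linear families of non-zero-divisors}\label{regular}
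The weak closure of an admissible $C^*$-algebra need not be admissible, so further arguments are required.

Let $\cA$ be a non-degenerate $C^*$-algebra on $\cH$, let $\widetilde\cA=\cA+\dC I$, and fix $\Omega\in\cH$. A \textit{regular family} is a bounded linear map $a:\ell^2\to\widetilde\cA$ such that
\begin{enumerate}
\item[(R1)] $ba(x)\ne0$ whenever $0\ne b\in\cA$ and $x\ne0$;
\item[(R2)] the closure of $a(\ell^2)\Omega$ is invariant under $\cA$.
\end{enumerate}
If $\Omega$ is separating, then so is $a(x)\Omega$ for every $x\ne0$. We construct regular families in three situations, corresponding to (V3). The first needs the following lemma.

\begin{lemma}\label{flat}
Let $\cJ$ be an ideal of a separable unital $C^*$-algebra $\cB$, and let $C\subset\cB$ and $C'\subset\cJ$ be compact. There is a strictly positive contraction $\rho$ of $\cJ$ such that, for all $N\ge1$ and $T\in C$,
\[
C'\subset\cB\rho^N,\qquad[T,\rho]\in\cB\rho^N,\qquad\cB\rho^NT\subset\cB\rho^N.
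\]
\end{lemma}

\begin{proof}
The ideal $\cJ$ has an approximate unit $(u_j)$ with $u_{j+1}u_j=u_j$. Convex combinations of successive blocks make it quasi-central \cite[Theorem 3.12.14]{Pe} and preserve this relation. Passing to a subsequence, we may assume that
\[
\|[T,u_j]\|,\quad\|u_iT(I-u_j)\|,\quad\|c(I-u_j)\|
\]
are at most $2^{-j^2}$ for $T\in C$, $c\in C'$ and $i<j$. Put $\rho=\sum_{j\ge1}2^{-j}u_j$ and $u_0=0$.

If $G\in C'$ or $G=[T,\rho]$, then $\|G(I-u_j)\|\le2^{-j^2}$. In the commutative algebra generated by the $u_j$, we have $\rho\ge2^{-j}$ wherever $u_j\ne u_{j-1}$. Therefore
\[
G=\Big(\sum_{j\ge1}G(u_j-u_{j-1})\max\{\rho,2^{-j}\}^{-N}\Big)\rho^N,
\]
where the series converges in norm. This gives the first two assertions. The third follows from
$\rho^NT=T\rho^N+\sum_{i=0}^{N-1}\rho^i[\rho,T]\rho^{N-1-i}$.
\end{proof}

\begin{lemma}\label{matrix}
Suppose that $\cA$ has no non-zero finite-dimensional ideal, and has a countable faithful family of finite-dimensional irreducible representations. Then a regular family exists.
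\end{lemma}

\begin{proof}
Take the representations $\pi_n$ pairwise inequivalent and extend them to $\widetilde\cA$. There are infinitely many of them, and their kernels are distinct maximal ideals. Choose a separable $C^*$-algebra $\cB$ with $I\in\cB\subset\widetilde\cA$ such that $\cB\Omega$ is dense in $\widetilde\cA\Omega$ and $I\in\pi_m(\cB\cap\ker\pi_n)$ for $m\ne n$. Let $(d_k)$ be dense in the unit ball of $\cB$. Put
\[
a_0(x)=\sum_{k\ge1}2^{-k}x_kd_k,\qquad f_x(t)=\sum_{k\ge1}4^{-k}x_kt^k,\qquad g_0=I.
\]

Suppose we have a compact linear map $a_{n-1}:\ell^2\to\cB$ and a contraction $g_{n-1}\in\cB$ with $\pi_m(g_{n-1})$ invertible for $m\ge n$. Choose $c_n\in\cB$ and $\eps_n>0$ with $\|c_n\|\le2^{-n}$ and $\pi_n(c_ng_{n-1})=\eps_nI$. Let $\chi_T$ denote the characteristic polynomial of $\pi_n(T)$. Apply Lemma \ref{flat} to $\cJ=\cB\cap\ker\pi_n$ and
\begin{align*}
C&=\overline{\{a_{n-1}(x):\|x\|\le1\}}\cup\{g_{n-1}\},\\
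C'&=\{\chi_T(T):T\in C\}\cup\{c_ng_{n-1}-\eps_nI\}.
\end{align*}
We obtain $\rho_n$ with $\pi_n(\rho_n)=0$ and $\pi_m(\rho_n)$ invertible for $m\ne n$. With $\phi(t)=e^{-1/t}$, $\phi(0)=0$, define
\[
a_n(x)=a_{n-1}(x)+f_x(\rho_n)c_ng_{n-1},\qquad g_n=\phi(\rho_n)g_{n-1}.
\]
The maps $a_n$ converge in norm to a map $a$ with $\|2^ka(e_k)-d_k\|\le2^{-k}$. So the range of $a$ is dense in $\cB$, which gives (R2).

To prove (R1), let $ba(x)=0$ with $b\in\cA$ and $0<\|x\|\le1$. Fix $n$, and write $\rho=\rho_n$ and $T=a_{n-1}(x)$. Since $f_x$ is analytic and non-constant,
\[
\chi_T(-\eps_nf_x(t))=\alpha t^{N-1}+O(t^N)\qquad(t\to0)
\]
for some $N\ge1$ and $\alpha\ne0$. Let $p$ be the Taylor polynomial of $\eps_nf_x$ of order $N-1$. By construction $a(x)-a_n(x)\in\cB g_n$, and $g_n\in\cB\rho^Ng_{n-1}\subset\cB\rho^N$. Using also $c_ng_{n-1}-\eps_nI\in\cB\rho^N$, we get
\begin{equation}\label{local}
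a(x)\in T+p(\rho)+\cB\rho^N.
\end{equation}
Let $\cD$ be the algebra of polynomials in $T$ and $\rho$. Then $\cB\rho^N\cD\subset\cB\rho^N$, so $\cD\cap\cB\rho^N$ is an algebraic two-sided ideal of $\cD$. It contains $[T,\rho]$, $\chi_T(T)$ and $\rho^N$. In the commutative quotient, $T+p(\rho)$ divides
$\chi_T(-p(\rho))-\chi_T(T)=\alpha\rho^{N-1}$.
By \eqref{local} there are therefore $Q\in\cD$ and $G\in\cB$ with
\[
a(x)Q=(I-G\rho)\rho^{N-1}.
\]
It follows that $b(I-G\rho)$ is annihilated by every $\pi_m$ with $m\ne n$. The elements of $\cA$ with this property form an ideal on which $\pi_n$ is injective. This ideal is finite-dimensional, hence zero. So $b=bG\rho$ and $\pi_n(b)=0$. As $n$ was arbitrary, $b=0$.
\end{proof}

\begin{lemma}\label{diffuse}
If $\cA$ is $*$-isomorphic to a weakly dense subalgebra of a diffuse finite von Neumann algebra $\cN$, then a regular family exists.
\end{lemma}

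\begin{proof}
Regard $\cA$ as a subset of $L^2(\cN,\tau)$, and let $Z_\eta$ be the cones of Proposition \ref{finite} in that space.

We first show that for compact $C\subset\cA$ and $\delta>0$ there is $c\in\cA$ of operator norm at most $\delta$ with $(c+C)\cap Z_\eta=\emptyset$. Proposition \ref{finite} gives $w\in L^2[0,1]$ with $\int|w|^2\le\delta^2\eta/2$ and $(w+C)\cap Z_{\eta/2}=\emptyset$. The indicator $q$ of $\{|w|\le\delta\}$ has $\tau(I-q)\le\eta/2$. If $p(qw+y)=0$ with $\tau(p)\ge\eta$, then $(p\wedge q)(w+y)=0$ and $\tau(p\wedge q)\ge\eta/2$. Hence the compact set $qw+C$ misses the closed set $Z_\eta$. Kaplansky's theorem provides $c$ close enough to $qw$ in $L^2$.

To $(a_k)$ in the Banach space $\ell^1(\dN,\cA)$ attach the compact map $a(x)=\sum x_ka_k$. For $k,r,n\in\dN$ consider the condition that the compact set $\{a(x):x_k=1,\ \|x\|\le r\}$ misses $Z_{1/n}$. This condition is open. It is dense, since we may replace $a_k$ by $a_k+c$. For $d\in\cA$, the condition $\dist(d,a(\ell^2))<1/n$ is also open and dense: replace a distant $a_k$ by a small multiple of $d$. Use countably many $d$ for which the vectors $d\Omega$ are dense in $\cA\Omega$. By Baire's theorem some $a$ satisfies all these conditions. Then (R2) holds. For $x\ne0$ no non-zero projection of $\cN$ annihilates $a(x)$, which gives (R1).
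\end{proof}

\begin{lemma}\label{infinite}
If $\cM=\cA''$ is properly infinite, then a regular family exists.
\end{lemma}

\begin{proof}
We first find contractions $y_j\in\cA$ with
\begin{equation}\label{ys}
y_iy_j^*=0\quad(i\ne j),\qquad y_jy_j^*\to I\ \text{strongly}.
\end{equation}
Let $\cB\subset\cA$ be a hereditary $C^*$-subalgebra whose support projection $p$ is equivalent to $I$ in $\cM$. Its weak closure is $p\cM p$. Choose partial isometries $t,v\in\cM$ with $t^*t+tt^*=p$, $v^*v=t^*t$ and $vv^*=I$. Take contractions $h_m=h_m^*\in\cB$, $t_m\in\cB$ and $v_m\in\cA$ converging $*$-strongly to $t^*t-tt^*$, $t$ and $v$, respectively. Put
\[
w=(h_m)_-t_m(h_m)_+,\qquad k=w^*w,\qquad y=v_m(2k-I)_+.
\]
Then $w^2=0$, and $w\to t$, $y\to v$ $*$-strongly as $m\to\infty$. So we can fix $m$ with $yy^*$ in any prescribed strong neighbourhood of $I$.

The closure $\cB_1$ of $(I-2k)_+\cB(I-2k)_+$ is a hereditary subalgebra of $\cB$, and $y\cB_1=0$. Its support dominates the projection $r$ onto $p\cH\cap\ker w$. Since $w^2=0$, we have $p-r\precsim r$. If $zr$ is finite for a central projection $z$, then $zp$ is finite, and so $z=0$. By (V2), the support of $\cB_1$ is equivalent to $I$. Starting from $\cB=\cA$ and repeating this step gives \eqref{ys}.

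Let $\kappa:\dN\to\dN$ take every value infinitely often, with $\kappa(j)\le j$. Fix a countable strongly dense subset $D$ of the unit ball of $\cA$. Let $(d_m,i_m)$ run through every element of $D\times\dN$ infinitely often, with $i_m\le m$. Define
\[
a(x)=\sum_j2^{-j}x_{\kappa(j)}y_j+\sum_m4^{-m}x_{3m}d_my_{i_m}.
\]
Then $\|4^ma(e_{3m})-d_my_{i_m}\|\le2^{1-m}$. Hence the closure of $a(\ell^2)\Omega$ is the closed span of the sets $\cA y_j\Omega$, which gives (R2). Also
\[
\|2^ja(x)y_j^*-x_{\kappa(j)}y_jy_j^*\|\le2^{1-j}\|x\|.
\]
If $ba(x)=0$, letting $j\to\infty$ with $\kappa(j)=n$ gives $x_nb=0$ for every $n$. This proves (R1).
\end{proof}

\begin{proposition}\label{small}
A $C^*$-algebra $\cA$ on $\cH$ with a separating vector and no non-zero finite-dimensional ideal has a separating range.
\end{proposition}

\begin{proof}
Let $z_1,z_2,z_3$ be the central projections of $\cA''$ corresponding to the three summands in (V3). Writing $\perp$ for the annihilator in $\cA$, define the ideals
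\begin{gather*}
\cJ_0=\{a\in\cA:az_1=0\},\qquad\cJ_3=\{a\in\cA:a=az_3\},\\
\cJ_1=\cJ_0^\perp,\qquad\cJ_2=\cJ_0\cap\cJ_3^\perp.
\end{gather*}
The ideals $\cJ_1,\cJ_2,\cJ_3$ are mutually orthogonal. Their common annihilator $\cJ$ is zero. Indeed, $\cJ\cap\cJ_0\subset\cJ_2$ forces $\cJ\cap\cJ_0=0$, and then $\cJ\subset\cJ_1$ forces $\cJ=0$.

For $i=1,2,3$, multiplication by $z_i$ is injective on $\cJ_i$, and the weak closure of $\cJ_iz_i$ is a summand of $\cA''z_i$. Thus Lemma \ref{matrix}, \ref{diffuse} or \ref{infinite}, respectively, applies to each non-zero $\cJ_i$ acting on $\overline{\cJ_i\cH}$. For $\Omega$ we take the component in this space of the given separating vector. We obtain mutually orthogonal infinite-dimensional subspaces $\cK_i$ such that $\cK_i$ reduces $\cJ_i$ and contains a dense operator range whose non-zero vectors are separating for $\cJ_i$.

Apply Lemma \ref{glue} repeatedly to these ranges and to $(\bigoplus\cK_i)^\perp$. Every non-zero vector $\xi$ of the resulting range has its $\cK_i$-component separating for $\cJ_i$. If $b\in\cA$ and $b\xi=0$, then $\cJ_ib=0$ for each $i$. Hence $b=0$.
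\end{proof}

\subsection{The theorem for $C^*$-algebras}\label{cstar}
To enlarge the range in Proposition \ref{small}, we look for a separating vector which is far from cyclic. Until the statement of Theorem \ref{main}, $\cA$ is a $C^*$-algebra containing $I$, and $\cM=\cA''$.

\begin{lemma}\label{kernel}
Let $e,g\in\cM$ be mutually orthogonal non-zero projections, with $g$ below the central support of $e$. There are $a\in\cA$ and a non-zero projection $f\le e$ in $\cM$ such that $af=0$ and $\overline{\ran a}\supset(I-g)\cH$.
\end{lemma}

\begin{proof}
Fix a unit vector $\xi\in g\cH$ and a metric for the strong topology on contractions. Put $g_0=g$. Given $g_{j-1}\le g$, choose a contraction $b_j\in\cA$ within $1/j$ of $I-g$, with $\|b_jg_{j-1}\xi\|\le8^{-j}$. Let $g_j'$ be $g_{j-1}$ minus the spectral projection of $|b_jg_{j-1}|$ for $(2^{-j},\infty)$. Then $\|b_jg_j'\|\le2^{-j}$ and $\|(g_{j-1}-g_j')\xi\|\le4^{-j}$. Theorem \ref{lusin} gives a projection $g_j\le g_j'$ and $c_j\in\cA$ with
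\[
c_jg_j=b_jg_j,\qquad\|c_j\|\le2^{1-j},\qquad\|(g_j'-g_j)\xi\|\le4^{-j}.
\]
Since $2\sum4^{-j}<1$, the projection $\bigwedge g_j$ is non-zero. It is annihilated by the elements $b_j-c_j$, which converge strongly to $I-g$. Hence the kernel projection $g_*$ of
\[
k=\sum_j2^{-j}(b_j-c_j)^*(b_j-c_j)\in\cA
\]
satisfies $0\ne g_*\le g$.

The mutually orthogonal projections $e$ and $g_*$ have equivalent non-zero subprojections. So $ve_0v^*\le g_*$ for some non-zero projection $e_0\le e$ and unitary $v\in\cM$. Write $v=v_r\cdots v_1$ with unitaries $v_i\in\cM$ and $\|v_i-I\|<1/2$. By Theorem \ref{lusin}, every non-zero projection has a non-zero subprojection on which $v_i$ agrees with some $I+c$, where $c\in\cA$ and $\|c\|<1$. Applying this $r$ times, we obtain an invertible $u\in\cA$ and a non-zero projection $f\le e_0$ with $uf=vf$. Take $a=ku$.
\end{proof}

\begin{remark}\label{ideal}
If $\cA$ is admissible, every non-zero finite-dimensional ideal of $\cA$ is an admissible summand of $\cM$. Indeed, its unit is central in $\cM$, and its minimal projections have infinite rank, so (V2) applies.
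\end{remark}

\begin{proposition}\label{defect}
Suppose that $\cA$ is admissible but no non-zero summand of $\cM$ is admissible. Then $\cA$ has a separating vector $\Omega'$ with $\dim(\cA\Omega')^\perp=\infty$.
\end{proposition}

\begin{proof}
Let $\Omega$ be separating for $\cA$. By (V2), $\cM'$ is finite. Let $(z_n)$ be the minimal central projections of finite rank, and put $z=I-\sum z_n$.

\textit{Case 1: $z\ne0$.} A non-zero finite-rank projection in $\cM z$ or $\cM'z$ dominates a minimal one, which lies in a type I factor summand. Such a summand of $\cM z$ has the form $\mathbf B(\cK_1)\otimes I_{\cK_2}$. Here $\dim\cK_2<\infty$ because $\cM'$ is finite, and $\dim\cK_1=\infty$ by the definition of $z$. So the summand has no separating vector, and its commutant has no non-zero operator of finite rank. Two conclusions follow. Every non-zero $\cA$-invariant subspace of $z\cH$ is infinite-dimensional. Also $\cM z$, not being admissible, has no separating vector.

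By the first conclusion, it suffices to find a separating $\Omega'$ for $\cA$ such that $z\Omega'$ is not cyclic in $z\cH$. We may therefore suppose that $z\Omega$ is cyclic. Then $e=s(z\Omega)$ has central support $z$, and it is finite by (V1). By the second conclusion, $g=z-e\ne0$. Take $a,f$ from Lemma \ref{kernel} and put $\Omega'=a\Omega$.

If $b\in\cA$ and $b\Omega'=0$, then $ba=0$. Since $\Omega\in(I-g)\cH\subset\overline{\ran a}$, we get $b\Omega=0$ and $b=0$. So $\Omega'$ is separating. If $z\Omega'=a(e-f)\Omega$ were cyclic in $z\cH$, then $(e-f)\Omega$ would be cyclic too. By (V1) this would give $e\precsim e-f$, contradicting the finiteness of $e$.

\textit{Case 2: $z=0$.} For $D\subset\dN$ put $z_D=\sum_{n\in D}z_n$, and consider the left ideal
\[
\cL_D=\{c\in\cA:\ c\Omega\in z_D\cH\}.
\]
We claim that
\begin{equation}\label{finsupp}
\cL_D=0\quad\text{for finite }D.
\end{equation}
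Indeed, let $\cJ=\{b\in\cA:bz_D=0\}$. Then $\cJ\cL_D\Omega=0$, so $\cL_D\subset\cJ^\perp$. The ideal $\cJ^\perp$ acts faithfully on the finite-dimensional space $z_D\cH$, so it vanishes by Remark \ref{ideal}.

If $\cL_D=0$ for some infinite $D$, take $\Omega'=(I-z_D)\Omega$. Otherwise choose an uncountable family of infinite sets $D_\alpha\subset\dN$ with finite pairwise intersections, and put
\[
S_\alpha=\{n:\cL_{D_\alpha}z_n\ne0\}.
\]
Replacing $D_\alpha$ by $D_\alpha\cap S_\alpha$ does not change $\cL_{D_\alpha}\ne0$, and the new sets are infinite by \eqref{finsupp}. Let $S$ consist of those $n$ which belong to uncountably many $S_\alpha$. After discarding countably many indices, $D_\alpha\subset S_\alpha\subset S$ for all $\alpha$.

Write $z_S=\sum_{j\ge1}p_j$, where $p_j$ is a minimal projection of the matrix algebra $\cM z_{n_j}=\cA z_{n_j}$. Choose distinct indices $\alpha_0,\alpha_1,\dots$ with $n_j\in S_{\alpha_j}$ for $j\ge1$. Since $\cL_{D_{\alpha_j}}z_{n_j}$ is a non-zero left ideal of this matrix algebra, there is a contraction $y_j\in\cL_{D_{\alpha_j}}$ with $\ran(y_jz_{n_j})=p_j\cH$. Define
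\[
E_j=D_{\alpha_j}\setminus\bigcup_{0\le i<j}D_{\alpha_i},\qquad
\Omega'=(I-z_S)\Omega+\sum_{j\ge1}2^{-j}z_{E_j}y_j\Omega.
\]
The infinite-dimensional space $z_{D_{\alpha_0}}\cH$ is orthogonal to $\cA\Omega'$.

Suppose $b\in\cA$ and $b\Omega'=0$. The terms of $\Omega'$ lie in mutually orthogonal reducing subspaces, so $b(I-z_S)\Omega=0$ and $z_{E_j}by_j\Omega=0$ for all $j$. Since $D_{\alpha_j}\setminus E_j$ is finite, \eqref{finsupp} gives $by_j=0$. Hence $bp_j=0$ for all $j$, and $bz_S=0$. Therefore $b\Omega=0$ and $b=0$.
\end{proof}

\begin{theorem}\label{main}
Let $\cR$ be a non-closed operator range in $\cH$ and let $\cA$ be any $C^*$-algebra on $\cH$. The following are equivalent:
\begin{enumerate}
\item[(i)] for some unitary $U$, every non-zero element of $U^*\cA U$ is injective on $\cR$;
\item[(ii)] the unitaries with this property are strongly dense in the unitary group;
\item[(iii)] $\cA$ has a large separating range;
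\item[(iv)] $\cA$ has a separating vector and contains no non-zero compact operator.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{univ} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is clear. Under (i), the non-zero vectors of $U\cR$ are separating. No finite-rank operator is injective on this infinite-dimensional space, so (iv) follows.

Assume (iv), with $\cA\ne0$. By Lemma \ref{glue} we may replace $\cH$ by the infinite-dimensional space $\overline{\cA\cH}$. If $a\in\cA+\dC I$ is compact or annihilates the separating vector, then $\cA a=0$, and so $a=0$. Thus we may also assume $I\in\cA$. Let $\cM=\cA''$. A countable direct sum of admissible summands is admissible, so there is a largest central projection $z$ with $\cM z$ admissible.

Suppose $z\ne0$. Theorem \ref{wmain} gives a large separating range $\cR_1\subset z\cH$ for $\cM z$. The ideal $\cJ=\{a\in\cA:az=0\}$ has a separating vector in $(I-z)\cH$. By Remark \ref{ideal} and the maximality of $z$, it has no non-zero finite-dimensional ideal. Proposition \ref{small} gives a separating range $\cR_2\subset(I-z)\cH$ for $\cJ$; if $\cJ=0$, take $\cR_2=(I-z)\cH$. Combine $\cR_1$ and $\cR_2$ by Lemma \ref{glue}. If $b\in\cA$ annihilates a non-zero vector of the resulting large range, its first component gives $b\in\cJ$, and its second then gives $b=0$.

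Suppose $z=0$. Take $\Omega'$ from Proposition \ref{defect} and put $\cH_1=\overline{\cA\Omega'}$. The algebra $\cA$ acts faithfully on $\cH_1$ with a separating vector, and it has no non-zero finite-dimensional ideal by Remark \ref{ideal}. Proposition \ref{small} gives a separating range $\cR_1\subset\cH_1$. The infinite-dimensional space $\cR_2=\cH_1^\perp$ is a large range in itself. Lemma \ref{glue} again gives (iii).
\end{proof}

\begin{remark}
Self-adjointness of the algebra cannot be dropped. On $\ell^2\oplus\bigwedge^2\ell^2$ consider the operators $a_v(x,y)=(0,v\wedge x)$ with $v\perp e_1$. They form a norm-closed commutative algebra without non-zero compact operators, and $(e_1,0)$ is separating. But no vector $(x,y)$ with $x\perp e_1$ is separating. So every two-dimensional subspace contains a non-zero vector which is not separating.
\end{remark}

\subsection{Applications to projections and unbounded operators}\label{appl}
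The first corollary strengthens both assertions of Theorem \ref{AZ}.

\begin{corollary}\label{proj}
Let $\cR$ be a non-closed operator range in $\cH$.
\begin{enumerate}
\item A von Neumann algebra on $\cH$ is unitarily equivalent to one in which every projection $P\ne0,I$ satisfies \eqref{triv} if and only if it is admissible.
\item The projections satisfying \eqref{triv} form a dense $G_\delta$ subset of all projections in the strong topology.
\end{enumerate}
\end{corollary}

\begin{proof}
An operator and its support projection have the same kernel, so (1) follows from Theorem \ref{main}.

The unitary orbit of a projection $P$ of infinite rank and corank is strongly dense among projections. Density in (2) therefore follows from Theorem \ref{main}(ii) for $\dC P+\dC(I-P)$. If $\cR=\ran A$ and $(\xi_k)$ is an orthonormal basis, then $\cR\setminus\{0\}$ consists of the non-zero multiples of the weakly compact sets
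\[
\{Ax:\ \|x\|\le r,\ (Ax,\xi_k)=1\},\qquad k,r\in\dN.
\]
The projections whose kernel or range meets a given weakly compact set form a strongly closed set. This proves the $G_\delta$ property.
\end{proof}

Next we obtain a Reeh--Schlieder property for the domain of an arbitrary unbounded operator.

\begin{corollary}
Let $T$ be an unbounded closed densely defined operator and $\cM$ a von Neumann algebra on $\cH$. There is a unitary $U$ such that every non-zero vector of $\dom T$ is cyclic and separating for $U^*\cM U$ if and only if $\cM$ has a cyclic and separating vector and no non-zero finite-dimensional summand.
\end{corollary}

\begin{proof}
Either condition provides a cyclic and separating vector. Each type I factor summand is then $\mathbf B(\cK_1)\otimes I_{\cK_2}$ with $\dim\cK_1=\dim\cK_2$. Hence each of $\cM$ and $\cM'$ is admissible exactly when $\cM$ has no non-zero finite-dimensional summand. Necessity follows from Theorem \ref{main}. For sufficiency, apply Theorem \ref{wmain} to $\{\cM,\cM'\}$, and then Lemma \ref{univ} to $\cR=\dom T$.
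\end{proof}

Finally, the finite decompositions and chains of restrictions in \cite[Section 3.4]{AZ} extend to the whole lattice of subspaces of $\ell^2$.

\begin{theorem}
Let $T$ be an unbounded closed densely defined operator in $\cH$. To each subspace $L\subset\ell^2$ one can assign a closed restriction $T_L$ of $T$, with $T_{\ell^2}=T$ and $\dom T_{\{0\}}=\{0\}$, so that
\begin{enumerate}
\item $\dom T_L\cap\dom T_M=\dom T_{L\cap M}$;
\item if $L=\bigoplus L_n$, then $\dom T_L=\bigoplus\dom T_{L_n}$ in the graph inner product;
\item $T_L$ is densely defined whenever $L\ne\{0\}$;
\item $\dom(T_M^*T_L)=\{0\}$ whenever $L\subsetneq M$.
\end{enumerate}
In particular, if $T$ is symmetric, then $\dom T_L^2=\{0\}$ for all $L\ne\ell^2$.
\end{theorem}

\begin{proof}
Let $\cH_+$ be $\dom T$ with the graph inner product, and let $j:\cH_+\to\cH$ be the inclusion. Its range is dense and not closed, so $j^*$ is injective with non-closed range. The algebra $\mathbf B(\ell^2)\otimes I$ on $\ell^2\otimes\ell^2$ is admissible. By Theorem \ref{main} it has a unitarily equivalent copy on $\cH_+$ whose non-zero elements are injective on $\ran j^*$. Let $P_L$ be the projection in this copy corresponding to $L$, and let $T_L$ be the restriction of $T$ to $P_L\cH_+$. Closedness, (1) and (2) are immediate.

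If $g\in\cH$ is orthogonal to $\dom T_L$, then $P_Lj^*g=0$. For $L\ne\{0\}$ this gives $g=0$, proving (3).

For (4), let $x\in\dom(T_M^*T_L)$ and put $g=x+T_M^*T_Lx$. Then $(x,y)_{\cH_+}=(g,y)_{\cH}$ for all $y\in P_M\cH_+$, so $x=P_Mj^*g$. Since $x=P_Lx$, we get $(P_M-P_L)j^*g=0$. Hence $g=0$ and $x=0$. The last assertion follows from (4) with $M=\ell^2$, because $T_L\subset T^*$.
\end{proof}

\end{document}
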